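\documentclass[notitlepage]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathfrak{R}}
\newcommand{\tA}{\tilde{\mathcal{A}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\Supp}{\mathrm{Supp}}

\begin{document}
\title[Standardly stratified ringoids and stratifying ideals]{A short proof of the characterization of standardly stratified ringoids by stratifying ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2010 {\it Mathematics Subject Classification}. Primary 18E10. Secondary 16G99.}

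\begin{abstract}
Mendoza, Ort\'{\i}z, S\'aenz and Santiago characterized standardly stratified and quasi-hereditary ringoids, and rings with enough idempotents, by means of well ordered chains of ideals. We give a short and elementary proof of their theorems. A single split exact sequence computes the layers of the trace filtration from an arbitrary standard filtration, so that no filtration has to be reordered. The proof also allows Hom-finiteness to be weakened to the Krull-Schmidt property.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Quasi-hereditary algebras, which go back to E. Cline, B. Parshall and L. Scott \cite{CPS88}, admit two descriptions. One asks for a suitable chain of idempotent ideals, and the other asks that the projective modules be filtered by standard modules. The trace filtration of V. Dlab and C. M. Ringel \cite[Lemma 1.4]{DR} links the two, and the link persists for standardly stratified algebras \cite{CPS96, Dlab}.

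M. Ort\'{\i}z \cite{Or} carried the quasi-hereditary theory over to Hom-finite categories, with chains indexed by the natural numbers. Later, O. Mendoza, M. Ort\'{\i}z, C. S\'aenz and V. Santiago \cite{MOSS} treated chains indexed by any ordinal, both for ringoids and for rings with enough idempotents. Their main theorem says that the two descriptions still agree once a finiteness condition is added. Our purpose is to give a short proof of this theorem and of its two companions.

Let $\K$ be a commutative ring and let $\Lambda$ be a $\K$-algebra with {\bf enough idempotents} $\{e_s\}_{s\in S}$. Thus the $e_s$ are orthogonal and $\Lambda=\bigoplus_{s,s'}e_s\Lambda e_{s'}$. Modules are right modules $M$ with $M\Lambda=M$. Throughout the paper we assume:
\begin{itemize}
\item[(KS)] each $e_s$ is a finite sum of orthogonal idempotents $e$ such that $e\Lambda e$ is a local ring.
\end{itemize}
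In \cite{MOSS} the algebra is {\bf Hom-finite}, meaning that each $e_s\Lambda e_{s'}$ has finite length over $\K$. This implies (KS), since the rings $e_s\Lambda e_s$ are then artinian. Fix decompositions as in (KS), and let $E$ contain one of the summands $e$ for each isomorphism class of the modules $e\Lambda$.

Fix an ordinal $\alpha$ and a partition $\tA=\{\tA_i\}_{i<\alpha}$ of $E$. For $i<\alpha$ and $e\in\tA_i$, put
$$I_i:=\sum_{j\leq i}\sum_{f\in\tA_j}\Lambda f\Lambda,\qquad I'_i:=\sum_{j<i}I_j,\qquad \Lambda_i:=\Lambda/I'_i,\qquad \Delta_e(i):=e\Lambda/eI'_i.$$
The $\Delta_e(i)$, $e\in\tA_i$, are the {\bf standard modules of level $i$}. They form the family $\Delta(i)$, and $\Delta:=\bigcup_{i<\alpha}\Delta(i)$. We write $\F_f(\X)$ for the class of modules having a finite filtration with factors in $\X$, up to isomorphism. The following terms come from \cite{MOSS}; we omit the adjective ``right'' that they carry there.
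\begin{itemize}
\item $(\Lambda,\tA)$ is {\bf standardly stratified} if $eI'_i\in\F_f(\bigcup_{j<i}\Delta(j))$ whenever $e\in\tA_i$. It is {\bf quasi-hereditary} if, in addition, every $\End(\Delta_e(i))$ is a division ring.
\item $(\Lambda,\tA)$ is {\bf ideally standardly stratified} if $\sum_tI_t=\Lambda$, each ideal $H_t:=I_t/I'_t$ of $\Lambda_t$ is idempotent, and each $e_sH_t$ is a finitely generated projective $\Lambda_t$-module. It is {\bf ideally quasi-hereditary} if, in addition, $H_t\,\rad(\Lambda_t)\,H_t=0$ for all $t$.
\item $\tA$ is {\bf noetherian} if, for each $e\in E$, we have $eI_t\neq eI'_t$ for only finitely many $t$, and $eI_t=e\Lambda$ for all $t$ from some $i_0<\alpha$ on.
\end{itemize}
For Hom-finite algebras, the next three statements are the results with the same names in \cite{MOSS}.

\medskip\noindent
{\bf Theorem A.} {\it The following conditions are equivalent.
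\begin{itemize}
\item[(a)] $(\Lambda,\tA)$ is standardly stratified.
\item[(b)] $\tA$ is noetherian, and the $\Lambda_t$-module $eI_t/eI'_t$ is finitely generated and projective for all $e\in E$ and $t<\alpha$.
\end{itemize}}

\medskip\noindent
{\bf Corollary B.} {\it $(\Lambda,\tA)$ is standardly stratified if and only if it is ideally standardly stratified and $\tA$ is noetherian.}

\medskip\noindent
{\bf Theorem C.} {\it The following conditions are equivalent.
\begin{itemize}
\item[(a)] $(\Lambda,\tA)$ is quasi-hereditary, and $\Hom(\Delta_e(i),\Delta_f(i))=0$ for all $i<\alpha$ and all distinct $e,f\in\tA_i$.
\item[(b)] $\tA$ is noetherian and $(\Lambda,\tA)$ is ideally quasi-hereditary.
\end{itemize}}

\medskip
The proof in \cite{MOSS} goes as follows (we use the numbering of the arXiv version). Vanishing of $\Ext^1$ between standard modules allows neighbouring factors of a filtration to be interchanged (Lemmas 3.11 and 3.14). The factors are then sorted and grouped by level (Proposition 3.17). Finally, the sorted filtration is identified with the trace filtration, and the converse is obtained by transfinite induction (Proposition 4.5 and Theorem 4.7).

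The closest treatments of finite chains also sort the factors. H. Krause \cite[Section 3]{Kr} gathers the projective standard factors at the bottom of a filtration, and then argues by induction on the number of strata. A. Bodzenta and A. Bondal \cite[Section 2]{BB} sort by means of $\Ext^1$ in an exact category, and prove that the resulting truncation functors are exact.

Here nothing is sorted. If $M/N$ is standard of level $i$, we cut both modules at that same level. Then
$$MI'_i=NI'_i\qquad\text{and}\qquad M/MI'_i\simeq N/NI'_i\oplus M/N,$$
because $I'_i$ is idempotent and $M/N$ is projective over $\Lambda_i$. These two formulas give all the layers of the trace filtration of $M$ at once (Lemma \ref{key}). The converse only requires listing the jumps of the trace filtration. The argument uses no $\Ext$ groups, no induction on the number of strata, and no distinction between successor and limit ordinals. Its one substantial outside ingredient is the Krull-Schmidt theorem.

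The two facts behind these formulas are classical, and Lemma \ref{key} is a form of the exactness of truncation found in \cite{BB, Kr}. Lemma \ref{proj} and the radical computation for Theorem C follow arguments of Ort\'{\i}z \cite{Or}. Our contribution is the direct proof of Lemma \ref{key} and its use in place of the sorting procedure. That lemma also yields the invariance of filtration multiplicities and the closure properties of $\F_f(\Delta)$, without the assumption, made in \cite[Theorem 4.9 and Proposition 4.12]{MOSS}, that the standard modules are finitely presented.

\section{Preliminaries}

{\sc Idempotents and traces.} For an idempotent $e$ we have $\Hom(e\Lambda,M)\simeq Me$. Hence $e\Lambda$ is projective, and its trace in $M$ is $Me\Lambda$. It follows that $MI_i$ and $MI'_i$ are the traces in $M$ of the modules $f\Lambda$ with $f$ in $\bigcup_{j\leq i}\tA_j$ and in $\bigcup_{j<i}\tA_j$, respectively. In particular, our standard modules are those of \cite{MOSS}. By (KS), each $e_s\Lambda$ is isomorphic to a finite direct sum of modules $e\Lambda$ with $e\in E$. Therefore $\sum_tI_t=\Lambda$.

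The ideals $I_t$ and $I'_t$ are generated by idempotents, so they are idempotent. If $J\subseteq J'$ are two of them, then $J=J^2\subseteq JJ'\subseteq J$, and likewise for $J'J$. Thus
\begin{equation}\label{absorb}
JJ'=J'J=J.
\end{equation}
We denote an idempotent and its image in $\Lambda_i$ by the same letter. For $e,f\in\tA_i$, the module $\Delta_e(i)\simeq e\Lambda_i$ is finitely generated and projective over $\Lambda_i$, and $\Hom(\Delta_e(i),\Delta_f(i))\simeq f\Lambda_ie$.

\medskip
{\sc Local rings.} We write $\X^\oplus$ for the class of modules isomorphic to finite direct sums of members of $\X$. We use the Krull-Schmidt theorem in the following form \cite[12.6 and 12.7]{AF}: {\it if $X=X_1\oplus\cdots\oplus X_n$ and each $\End(X_k)$ is local, then the $X_k$ are determined by $X$ up to order and isomorphism, and every direct summand of $X$ is isomorphic to the sum of some of them.} It applies to our modules after adjoining an identity to $\Lambda$.

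We also recall the usual description of the Jacobson radical. For idempotents $e,f$ of a ring $\Gamma$, possibly without identity,
\begin{equation}\label{rad}
f\,\rad(\Gamma)\,e=\{x\in f\Gamma e\;:\; f-xy\text{ is a unit of }f\Gamma f\text{ for all }y\in e\Gamma f\}.
\end{equation}
In particular, $e\,\rad(\Gamma)\,e=\rad(e\Gamma e)$.

\begin{lem}\label{local}
Let $e,f\in\tA_i$.
\begin{itemize}
\item[(a)] The ring $\End(\Delta_f(i))\simeq f\Lambda_if$ is local; in particular, $\Delta_f(i)\neq0$.
\item[(b)] If $e\neq f$, then $f\Lambda_ie\subseteq\rad(\Lambda_i)$ and $\Delta_e(i)\not\simeq\Delta_f(i)$.
\end{itemize}
\end{lem}
\begin{proof}
Let $g\in E$ be different from $f$. A product $xy$, with $x\in f\Lambda g$ and $y\in g\Lambda f$, is not a unit of $f\Lambda f$, since $f\Lambda$ is not isomorphic to a summand of the indecomposable module $g\Lambda$. Hence $f\Lambda g\Lambda f\subseteq\rad(f\Lambda f)$. Summing over $g\in\bigcup_{j<i}\tA_j$ gives $fI'_if\subseteq\rad(f\Lambda f)$, which proves (a). Taking $g=e$ gives $f\Lambda_ie\Lambda_if\subseteq\rad(f\Lambda_if)$. So the identity of $\Delta_f(i)$ does not factor through $\Delta_e(i)$, and the inclusion in (b) follows from \eqref{rad}.
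\end{proof}

\section{Layers and filtration multiplicities}

In this section we decide when an arbitrary module has a finite $\Delta$-filtration, in terms of its trace filtration $\{MI_t\}_{t<\alpha}$.

\begin{defi}
The $t$-th {\bf layer} of a module $M$ is the $\Lambda_t$-module
$$L_t(M):=MI_t/MI'_t.$$
The {\bf support} of $M$ is $\Supp(M):=\{t<\alpha\;:\;L_t(M)\neq0\}$.
\end{defi}

Each $L_t$ is an additive functor. If $t<i$ then $I'_t\subseteq I_t\subseteq I'_i$, and if $t\geq i$ then $I'_i\subseteq I'_t\subseteq I_t$. So \eqref{absorb} gives
\begin{align}
L_t(MI'_i)&=L_t(M) &&\text{for }t<i,\label{low}\\
L_t(MI'_i)=0\quad\text{and}\quad L_t(M/MI'_i)&\simeq L_t(M) &&\text{for }t\geq i.\label{high}
\end{align}
A standard module $D$ of level $i$ satisfies $DI'_i=0$ and $DI_i=D$. Its only nonzero layer is therefore $L_i(D)=D$.

\begin{lem}\label{key}
Let $N\subseteq M$ be modules such that $M/N\simeq D\in\Delta(i)$. Then $L_i(M)\simeq L_i(N)\oplus D$, and $L_t(M)\simeq L_t(N)$ for $t\neq i$.
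\end{lem}
\begin{proof}
Put $J:=I'_i$. Since $DJ=0$, we have $MJ\subseteq N$, and so $MJ=MJ^2\subseteq NJ$. Thus $MJ=NJ$, and \eqref{low} settles the case $t<i$. The same equality gives an exact sequence of $\Lambda_i$-modules
$$0\to N/NJ\to M/MJ\to D\to 0,$$
which splits because $D$ is projective over $\Lambda_i$. For $t\geq i$, apply $L_t$ and use \eqref{high}.
\end{proof}

\begin{lem}\label{proj}
A layer $L_t(M)$ belongs to $\Delta(t)^\oplus$ if and only if it is a finitely generated projective $\Lambda_t$-module.
\end{lem}
\begin{proof}
The modules in $\Delta(t)^\oplus$ are finitely generated and projective over $\Lambda_t$. Conversely, $MI_t=MI'_t+\sum_{e\in\tA_t}Me\Lambda$, so $L_t(M)$ is a sum of homomorphic images of the modules $e\Lambda_t\simeq\Delta_e(t)$. If it is finitely generated, it is a quotient of some $X\in\Delta(t)^\oplus$. If it is also projective over $\Lambda_t$, it is a summand of $X$. Now apply Lemma \ref{local} (a) and the Krull-Schmidt theorem.
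\end{proof}

\begin{teo}\label{trace}
For any module $M$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $M\in\F_f(\Delta)$.
\item[(b)] $\Supp(M)$ is finite, and $L_t(M)\in\Delta(t)^\oplus$ for all $t$.
\item[(c)] $\Supp(M)$ is finite, and $L_t(M)$ is a finitely generated projective $\Lambda_t$-module for all $t$.
\end{itemize}
When they hold, $L_t(M)$ is isomorphic to the direct sum of the factors of level $t$ in any finite $\Delta$-filtration of $M$.
\end{teo}
\begin{proof}
Applying Lemma \ref{key} to each step of a $\Delta$-filtration proves the last assertion, and hence (a) $\Rightarrow$ (b). Lemma \ref{proj} gives (b) $\Leftrightarrow$ (c).

(b) $\Rightarrow$ (a) Start with $M_0:=0$. As long as $M_k\neq M$, let $t_{k+1}$ be the least $t$ with $MI_t\not\subseteq M_k$, and put $M_{k+1}:=MI_{t_{k+1}}$. Such a $t$ exists because $M=\sum_tMI_t$. By construction $t_1<t_2<\cdots$, so $M_k\subseteq MI'_{t_{k+1}}$. The reverse inclusion holds by minimality. Hence
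$$0\neq M_{k+1}/M_k=L_{t_{k+1}}(M)\in\Delta(t_{k+1})^\oplus.$$
Since $\Supp(M)$ is finite, the process stops with $M_n=M$. Refining each direct sum $M_{k+1}/M_k$ gives a finite $\Delta$-filtration of $M$.
\end{proof}

The next consequence is not needed for the main theorems.

\begin{cor}\label{closure}
The following statements hold.
\begin{itemize}
\item[(a)] For $M\in\F_f(\Delta)$, the number of factors isomorphic to $\Delta_e(i)$ is the same in all finite $\Delta$-filtrations of $M$.
\item[(b)] $\F_f(\Delta)$ is closed under direct summands and under kernels of epimorphisms between its objects.
\end{itemize}
\end{cor}
\begin{proof}
(a) By Theorem \ref{trace}, Lemma \ref{local} and the Krull-Schmidt theorem, this number is the multiplicity of $\Delta_e(i)$ as a summand of $L_i(M)$.

(b) Let $N\subseteq M\in\F_f(\Delta)$, where either $N$ is a summand of $M$ or $M/N\in\F_f(\Delta)$. Then $L_t(N)$ is isomorphic to a summand of $L_t(M)$. This follows from additivity in the first case, and from Lemma \ref{key}, applied along a chain from $N$ to $M$, in the second. So $N$ inherits condition (c) of Theorem \ref{trace}.
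\end{proof}

\section{Stratifying ideals}

We now specialize to projective modules, for which $L_t(e\Lambda)=eI_t/eI'_t$. As in \cite[Theorem 5.6]{MOSS}, Theorem A holds for each idempotent separately.

\begin{teo}\label{main}
For $i<\alpha$ and $e\in\tA_i$, the following conditions are equivalent.
\begin{itemize}
\item[(a)] $eI'_i\in\F_f(\bigcup_{j<i}\Delta(j))$.
\item[(b)] $\Supp(e\Lambda)$ is finite, and $eI_t/eI'_t$ is a finitely generated projective $\Lambda_t$-module for all $t<\alpha$.
\end{itemize}
Moreover, whether or not they hold, $eI_t=e\Lambda$ for all $t\geq i$.
\end{teo}
\begin{proof}
The last assertion holds because $e\in I_i$. Let $U:=eI'_i$. By \eqref{low} and \eqref{high}, the modules $U$ and $e\Lambda$ have the same layers for $t<i$. For $t\geq i$, the layers of $U$ vanish, while those of $e\Lambda$ are the layers of $\Delta_e(i)$. Thus the only extra nonzero layer of $e\Lambda$ is $\Delta_e(i)$, which is finitely generated and projective over $\Lambda_i$. By Theorem \ref{trace}, condition (b) is therefore equivalent to $U\in\F_f(\Delta)$. By the same theorem, the factors of a $\Delta$-filtration of $U$ are summands of its layers, so they necessarily have level less than $i$.
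\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Theorem \ref{main} to every $e\in E$.
\end{proof}

\begin{proof}[Proof of Corollary B]
We know that $\sum_tI_t=\Lambda$ and that each $H_t$ is idempotent. Also, $e_sH_t\simeq L_t(e_s\Lambda)$. Each $e_s\Lambda$ is isomorphic to a finite direct sum of modules $e\Lambda$ with $e\in E$, and every $e\in E$ occurs for some $s$. Since $L_t$ is additive, $(\Lambda,\tA)$ is ideally standardly stratified precisely when $L_t(e\Lambda)$ is finitely generated and projective over $\Lambda_t$ for all $e\in E$ and all $t$. Now use Theorem A.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Corollary B, it only remains to compare the additional conditions at a fixed level $i$. The ideal $H_i$ of $\Lambda_i$ is generated by $\tA_i$. Hence $H_i\,\rad(\Lambda_i)\,H_i=0$ if and only if $f\,\rad(\Lambda_i)\,e=0$ for all $e,f\in\tA_i$. By \eqref{rad} and Lemma \ref{local} (b),
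$$f\,\rad(\Lambda_i)\,e\simeq
\begin{cases}
\rad(\End(\Delta_e(i))) & \text{if } e=f,\\
\Hom(\Delta_e(i),\Delta_f(i)) & \text{if } e\neq f.
\end{cases}$$
The ring $\End(\Delta_e(i))$ is local, so its radical vanishes exactly when it is a division ring.
\end{proof}

\section{Ringoids}

In this section we recover the versions of the theorems for rings with several objects, through the standard dictionary of \cite{Ga, Mi}.

Let $\R$ be a Krull-Schmidt $\K$-ringoid, that is, a skeletally small additive $\K$-category whose objects are finite direct sums of local objects (objects with local endomorphism ring). Let $\B=\{\B_i\}_{i<\alpha}$ be an exhaustive family in the sense of \cite{MOSS}. This is an ascending chain of full subcategories with union $\R$, each closed under finite direct sums and summands, such that the set $\sigma_i(\B)$ of isomorphism classes of local objects first appearing in $\B_i$ is never empty. Let $I_{\B_i}$ be the ideal of morphisms that factor through an object of $\B_i$.

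Replace $\R$ by a skeleton and form the algebra $\Lambda:=\bigoplus_{a,b}\R(a,b)$, where the product of two morphisms is their composite if this is defined, and zero otherwise. The identities $1_a$ are enough idempotents and satisfy (KS). We may take $E=\{1_e: e\text{ local}\}$ and $\tA_i=\{1_e:e\in\sigma_i(\B)\}$.

The functor $M\mapsto\bigoplus_aM(a)$ is an equivalence from right $\R$-modules to $\Lambda$-modules. It has quasi-inverse $X\mapsto(a\mapsto X1_a)$, and it sends $\R(-,a)$ to $1_a\Lambda$. Likewise, $I\mapsto\bigoplus_{a,b}I(a,b)$ identifies the ideals of $\R$ with those of $\Lambda$. This identification respects sums, products and quotients. It also respects the radicals of $\R$ and of its quotients, since \eqref{rad} is the defining formula for the radical of a ringoid.

Finally, a morphism lies in $I_{\B_i}$ exactly when it is a finite sum of morphisms factoring through objects in $\bigcup_{j\leq i}\sigma_j(\B)$. So $I_{\B_i}$ corresponds to $I_i$. Consequently the traces and the standard modules correspond, and so do all the notions defined in the introduction. We obtain the following.

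\begin{cor}
Theorem \ref{main}, Theorem A, Corollary B and Theorem C hold for every Krull-Schmidt $\K$-ringoid $\R$ with an exhaustive family $\B$, on reading $\R(-,e)$ for $e\Lambda$, $I_{\B_t}(-,e)$ for $eI_t$, and $\sigma_i(\B)$ for $\tA_i$.
\end{cor}

For Hom-finite $\R$, this gives Theorem 5.6, Corollary 5.9 and Theorem 5.10 of \cite{MOSS}.

If $\alpha\leq\omega$, every partition is noetherian, because $\Supp(e\Lambda)\subseteq[0,i]$ for $e\in\tA_i$. We close with an example showing that the noetherian condition cannot be dropped for $\alpha=\omega+1$.

\begin{ex}
Let $\K$ be a field. Let $\Lambda$ be the path algebra with basis formed by the vertices $e_t$, for $t\leq\omega$, and the arrows $a_n=e_\omega a_ne_n$, for $n<\omega$. It is Hom-finite. Take $\tA_t:=\{e_t\}$.

For $n<\omega$ we have $e_n\Lambda=\K e_n=\Delta_{e_n}(n)$, and $e_\omega I_n$ is spanned by $a_0,\dots,a_n$. Hence $L_t(e_\omega\Lambda)\simeq\Delta_{e_t}(t)$ for every $t\leq\omega$. Since also $e_t\Lambda_te_t\simeq\K$, the pair $(\Lambda,\tA)$ is ideally quasi-hereditary. However, $\Supp(e_\omega\Lambda)$ is infinite, so by Theorem A it is not standardly stratified.
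\end{ex}

\end{document}
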